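\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\s}{\boldsymbol{S}}
\newcommand{\Pt}{\partial_t}
\newcommand{\Pj}{\partial_j}
\newcommand{\oi}{\omega^{-1}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\|#1\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Profile convergence for the cubic NLKG]{A short proof of the
failure of weighted profile convergence for the three-dimensional
cubic Klein-Gordon equation}
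\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35P25; Secondary 35B40, 35L71.}
\keywords{Nonlinear Klein-Gordon equation; Scattering operator;
Weighted Sobolev spaces}

\begin{abstract}
Consider a non-zero real solution of
\[
u_{tt}-\Delta u+u=\pm u^3
\]
in three space dimensions whose input data are rapidly decreasing and
small in $H^{1/2}\oplus H^{-1/2}$. Sasaki recently proved that the
distance in $H^{1,\sigma}\oplus H^{0,\sigma}$ between its profile and
its output data tends to zero if $\sigma<3$, stays between two
positive constants if $\sigma=3$, and tends to infinity if $\sigma>3$.
We give a short proof of this theorem, including the rapid decrease of
the profile and of the output data. The lower bound comes from the
positive quantity $\int|x|^2u^4\,dx$ and needs no asymptotic expansion.
The proof also shows that the distance is comparable to $t^{\sigma-3}$
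for every $\sigma\ge1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with real-valued solutions $u=u(t,x)$ of
\begin{equation}\label{NLKG}
Lu:=\Pt^2u-\Delta u+u=\lambda u^3,
\qquad (t,x)\in\R\times\R^3,
\end{equation}
where $\lambda=\pm1$. Scattering for equations of this kind has a long
history; see, for instance,
\cite{Brenner,GV,HN,MS,NO1,NO2,ST}.
The small data theory that underlies our subject is due to Wang
\cite{Wang}.

We use the notation of \cite{Sa1} as far as possible.
Let $\nr{\cdot}_p$ be the norm of $L^p(\R^3)$, let $\Sc$ be the Schwartz
space on $\R^3$, and write $\bra{x}=(1+|x|^2)^{1/2}$ and
$\omega=(1-\Delta)^{1/2}$. The spaces $H^{s,\sigma}$ and
$\mh^{s,\sigma}=H^{s,\sigma}\oplus H^{s-1,\sigma}$ carry the norms
\[
\nr{f}_{s,\sigma}=\nr{\bra{x}^\sigma\omega^sf}_2,
\qquad
\nr{{}^t(f,g)}_{\mh^{s,\sigma}}
=\bigl(\nr{f}_{s,\sigma}^2+\nr{g}_{s-1,\sigma}^2\bigr)^{1/2}.
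\]
The index $\sigma=0$ is dropped from the names of these spaces.
The closed ball of radius $\eta$ about $0$ in $X$ is $B_\eta X$, and
$C_bX$ is the space of bounded continuous maps $\R\to X$.
For $\Phi={}^t(f,g)$ and $\D v={}^t(v,\Pt v)$, the free solution, the
free group and the Duhamel operators are
\begin{gather*}
w[\Phi](t)=\cos(t\omega)f+\oi\sin(t\omega)g,
\qquad U(t)\Phi=\D w[\Phi](t),\\
\I_\pm[G](t)=\int_{\pm\infty}^t\oi\sin((t-\tau)\omega)G(\tau)\,d\tau .
\end{gather*}
Finally, we introduce the real Banach spaces
\[
Y=L^4(\R^{1+3}),\qquad Y'=L^{4/3}(\R^{1+3}),\qquad
Z=\{v\in Y\,;\,\D v\in C_b\mh^{1/2}\},
\]
with $\nr{v}_Z=\nr{v}_Y+\sup_t\nr{\D v(t)}_{\mh^{1/2}}$.
All Cauchy data and scattering data are real-valued.
The scattering operator $\s$ is defined by the following known result
\cite{Wang}, which we take in the form recalled in
\cite[Proposition 1.1]{Sa1}.

\begin{prop}\label{prop:S}
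One can find $\eta_1>0$ with the following property.
If $0<\eta\le\eta_1$ and $\Phi_-\in B_\eta\mh^{1/2}$, then exactly one
$u\in Z$ solves
\begin{equation}\label{Ieq}
u=w[\Phi_-]+\lambda\I_-[u^3].
\end{equation}
Its profile $U(-t)\D u(t)$ converges in $\mh^{1/2}$ to $\Phi_-$ as
$t\to-\infty$, and to an element $\s\Phi_-\in B_{2\eta}\mh^{1/2}$ as
$t\to+\infty$.
\end{prop}

Sasaki \cite{Sa0} proved that $\s$ preserves $\Sc\oplus\Sc$ when the data
are small in $\mh^{1/2}$ only; Simon and Taflin \cite{ST} had earlier
obtained related results with stronger smallness conditions.
In \cite{Sa1}, Sasaki discovered that the profile of a non-zero solution
with such data nevertheless converges in $\mh^{1,\sigma}$ only when
$\sigma<3$. His later paper \cite{Sa2} finds a similar obstruction, at
the weight $3(p-1)/2$, for the nonlinearity $|u|^{p-1}u$ and a range of
powers $p<9/5$. In both papers the lower bound rests on the large-time
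asymptotics of free waves.
Our purpose is to prove the theorem of \cite{Sa1} more simply.
We obtain it in the following form.

\begin{theorem}\label{thm:main}
There is a number $\eta_2\in(0,\eta_1]$ for which the following holds.
Let $0<\eta\le\eta_2$, let
$0\ne\Phi_-\in B_\eta\mh^{1/2}\cap(\Sc\oplus\Sc)$, let $u$ solve
\eqref{Ieq}, and put $h(t)=U(-t)\D u(t)-\s\Phi_-$.
\begin{enumerate}[\rm(1)]
\item $\s\Phi_-\in B_{2\eta}\mh^{1/2}\cap(\Sc\oplus\Sc)$, and
$U(-t)\D u(t)\in\Sc\oplus\Sc$ for all $t\in\R$.
\item For each $\sigma\ge1$ there are $c,C,T>0$ such that
\begin{equation}\label{rate}
c\,t^{\sigma-3}\le\nr{h(t)}_{\mh^{1,\sigma}}\le C\,t^{\sigma-3}
\qquad(t\ge T).
\end{equation}
\item As $t\to+\infty$, the norm $\nr{h(t)}_{\mh^{1,\sigma}}$ tends to $0$
if $0\le\sigma<3$ and to $\infty$ if $\sigma>3$, while
\[
0<\liminf_{t\to+\infty}\nr{h(t)}_{\mh^{1,3}}
\le\limsup_{t\to+\infty}\nr{h(t)}_{\mh^{1,3}}<\infty .
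\]
\end{enumerate}
\end{theorem}

\begin{rem}
Parts {\rm(1)} and {\rm(3)} together are \cite[Theorem 1.2]{Sa1}.
The exact rate \eqref{rate} for $\sigma\ne3$ is a by-product of our proof.
\end{rem}

\begin{rem}
Apart from textbook facts, we quote only Proposition \ref{prop:S} and
the Strichartz and dispersive estimates for the free equation.
In particular, the result of \cite{Sa0}, which is an input to
\cite{Sa1}, is not assumed.
\end{rem}

Let us outline the argument. Put $F=\lambda u^3$. The commutation
identity \eqref{key} below exchanges one spatial weight on the profile
for one Lorentz boost, at the price of the error term $x_jF$.
We combine it with three observations.
\begin{enumerate}[(i)]
\item Equation \eqref{Ieq} is Poincar\'e invariant as an equation in $Y$.
The inverse function theorem therefore controls all products of the
Poincar\'e vector fields at once. This replaces the contraction argument
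with factorial weights in \cite{Sa1}.
\item The rotations are among these fields, and they give a uniform bound
for $|x||u|$. Thus the error $x_jF$ is no larger than a multiple of $|u|$,
and all the weighted bounds follow by induction. The cutoff argument, the
elliptic estimate and the splitting of the Duhamel integral in \cite{Sa1}
are no longer needed.
\item Once the sharp upper bounds are known, convexity in $\sigma$ reduces
the lower bound to the weight $\sigma=2$. There the real part of the error
is exactly $x_j^2F$. Pairing it with $u$ gives $\int|x|^2u^4\,dx$, which is
bounded below by the Cauchy--Schwarz inequality. This replaces the
third-order computation, the stationary phase expansion and the
oscillating test functions of \cite{Sa1}.
\end{enumerate}

Several ingredients are borrowed. The use of the Poincar\'e vector fields
goes back to Klainerman \cite{Kl}. Identity \eqref{key} is a scalar form of
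\cite[Proposition 2.3]{Sa1}; see also \cite{HN} and
\cite[Section 1.2]{Sa2}. The ideas of reading off the nonlinearity from
one component of the boosted profile, and of interpolating in the weight,
are also in \cite{Sa1}. For the Lorentz covariance of scattering see
\cite{MS,ST}, and for its smooth dependence on the data see \cite{BZ,CG}.
Deducing regularity from symmetries and the implicit function theorem is
known as Angenent's parameter trick \cite{An}. The pointwise bound in (ii)
is a standard variant of the radial lemma of Strauss \cite{Strauss}.
Bounding a power of the solution from below by its mass in a ball of radius
comparable to $t$ is the device behind the non-scattering theorems of
Glassey \cite{Gl} and Matsumura \cite{Ma}.

Section 2 contains the linear tools. Section 3 carries out (i) and (ii),
and Section 4 proves the lower bound at the weight two.
The theorem is assembled in Section 5.

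\section{Preliminaries}

The constants implied by $\lesssim$, $\gtrsim$ and $\sim$ never depend on
$t$ or $x$. They may depend on the exponents and on the solution or the
derivative of it under consideration. The letter $k$ stands for a
non-negative integer, and
\[
\mu=\mu(t,x)=(1+t^2+|x|^2)^{1/2}.
\]
By a \emph{generator} we mean one of the ten vector fields
\[
\Pt,\qquad \Pj,\qquad P_j=t\Pj+x_j\Pt,\qquad
\Omega_{jl}=x_j\partial_l-x_l\Pj\quad(j<l),
\]
and by a \emph{word} $\Gamma$ a finite, possibly empty, product of
generators. Words commute with $L$. Let
\[
Z_\infty=\{v\,;\,\Gamma v\in Z\text{ for every word }\Gamma\}.
\]
Since all space-time derivatives are words, $v\in Z_\infty$ implies
$\Gamma v\in C_bH^m\cap C^\infty(\R;H^m)$ for all $\Gamma$ and $m$.

The first proposition is classical. See \cite{Str} and
\cite[Lemma 2.1]{NO1} for \eqref{St}, and \cite{Brenner,GV} or
\cite[(2.12)]{NO2} for \eqref{disp}. (For $|t|\le1$, estimate \eqref{disp}
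just uses $\bra{\xi}^{-4}\in L^1(\R^3)$.)

\begin{prop}\label{prop:lin}
There is a constant $C_0$ such that
\begin{gather}
\nr{w[\Phi]}_Z\le C_0\nr{\Phi}_{\mh^{1/2}},\qquad
\nr{\I_\pm[G]}_Z\le C_0\nr{G}_{Y'},\label{St}\\
\nr{e^{it\omega}\phi}_\infty
\le C_0\bra{t}^{-3/2}\sum_{|\beta|\le4}\nr{\partial_x^\beta\phi}_1
\qquad(t\in\R).\label{disp}
\end{gather}
\end{prop}

\begin{prop}\label{prop:elem}
We have
\begin{equation}\label{mult}
\nr{\mu^k\oi e^{\pm it\omega}\phi}_2\lesssim\nr{\mu^k\phi}_2,
\qquad
\nr{\oi\phi}_{0,k}\lesssim\nr{\phi}_{0,k}.
\end{equation}
Moreover, every $v\in Z_\infty$ satisfies
\begin{equation}\label{radial}
\nr{\bra{x}v(t)}_\infty\lesssim1\qquad(t\in\R).
\end{equation}
\end{prop}

\begin{proof}
By Plancherel's theorem,
$\nr{\mu^k\phi}_2\sim\sum_{|\beta|\le k}
\bra{t}^{k-|\beta|}\nr{\partial_\xi^\beta\widehat\phi}_2$.
As $|\partial_\xi^\beta(\bra{\xi}^{-1}e^{\pm it\bra{\xi}})|
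\lesssim\bra{t}^{|\beta|}$, the Leibniz rule gives the first estimate in
\eqref{mult}. The second is the case $t=0$.

For a smooth $\psi\in H^1$ and $\rho>0$, integration along rays gives
\[
\rho^2\int_{S^2}|\psi(\rho\theta)|^2d\theta
\le2\int_{|x|\ge\rho}|\psi||\nabla\psi|\,dx\le\nr{\psi}_{H^1}^2 .
\]
Take $\psi=(1-\sum_{j<l}\Omega_{jl}^2)v(t)$, which is bounded in $H^1$.
Since $\sum_{j<l}\Omega_{jl}^2$ is the Laplacian on $S^2$, the embedding
$H^2(S^2)\subset L^\infty(S^2)$ yields $|x||v|\lesssim1$.
Also $|v|\lesssim1$, because $v\in C_bH^2$.
\end{proof}

It is convenient to combine the two components of the profile of a real
function $v$ into
\[
q[v](t)=e^{it\omega}\bigl(\omega v(t)+i\Pt v(t)\bigr).
\]
Then $\Pj q[v]=q[\Pj v]$ and
\begin{equation}\label{dict}
v=\Re\bigl(\oi e^{-it\omega}q[v]\bigr),\qquad
U(-t)\D v={}^t\bigl(\oi\Re q[v],\ \Im q[v]\bigr).
\end{equation}
In particular, $\nr{U(-t)\D v}_{\mh^{1,\sigma}}=\nr{q[v]}_{0,\sigma}$.
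We also record two identities on $\Sc'$, which follow from
$x_j=i\partial_{\xi_j}$ on the Fourier side:
\begin{equation}\label{comm}
x_j\omega=\omega x_j+\oi\Pj,\qquad
e^{-it\omega}x_je^{it\omega}=x_j+it\oi\Pj .
\end{equation}

\begin{prop}\label{prop:key}
Let $v\in Z_\infty$. At each time $t$ we have
\begin{equation}\label{key}
\omega x_jq[v]=iq[P_jv]+e^{it\omega}x_jLv
\end{equation}
in $\Sc'$, and
\begin{equation}\label{rec}
\nr{q[v]}_{0,k+1}\lesssim
\nr{q[v]}_2+\sum_{j=1}^3\nr{q[P_jv]}_{0,k}+\nr{\mu^k|x|Lv}_2 .
\end{equation}
In particular, the left side of \eqref{rec} is finite whenever the right
side is.
\end{prop}

\begin{proof}
Since $\Pt^2v=Lv-\omega^2v$ and $x_j\omega^2-\Pj=\omega x_j\omega$,
\[
\Pt P_jv=t\Pj\Pt v-\omega x_j\omega v+x_jLv .
\]
Hence
\[
\omega P_jv+i\Pt P_jv
=-i\omega(x_j+it\oi\Pj)(\omega v+i\Pt v)+ix_jLv .
\]
Applying $ie^{it\omega}$ and using \eqref{comm}, we get \eqref{key}.
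To obtain \eqref{rec}, apply $\oi$ to \eqref{key} and use \eqref{mult}
together with $\bra{x}\le\mu$ and
$\bra{x}^{k+1}\lesssim1+\bra{x}^k\sum_j|x_j|$.
\end{proof}

Let $\G$ be the identity component of the Poincar\'e group. Its elements
preserve Lebesgue measure. So, for $p<\infty$, composition with $g\in\G$
is an isometry of $L^p(\R^{1+3})$ that depends strongly continuously on $g$.

\begin{prop}\label{prop:inv}
\begin{enumerate}[\rm(1)]
\item $\I_\pm[G\circ g]=\I_\pm[G]\circ g$ for $G\in Y'$ and $g\in\G$.
\item Let $v\in X$, where $X=Y$ or $Y'$. The map $g\mapsto v\circ g\in X$
is $C^\infty$ near the identity if and only if $\Gamma v\in X$ for every
word $\Gamma$.
\item If $\Gamma G\in Y'$ for every word $\Gamma$, then
$\Gamma\I_\pm[G]=\I_\pm[\Gamma G]$ for every word $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By density and \eqref{St} we may take $G\in C_c^\infty$. Both sides
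then solve $Lv=G\circ g$. Both vanish when $\pm t$ is large, by finite
speed of propagation and because $g$ preserves the forward and the backward
light cone. So they are equal.

(2) The flow $(g_s)$ of a generator $A$ is a one-parameter subgroup of
$\G$, and
\[
v\circ g_s\circ g-v\circ g=\int_0^s(Av)\circ g_\tau\circ g\,d\tau
\]
as distributions. Thus the derivative of $g\mapsto v\circ g$ along the
right-invariant vector field defined by $(g_s)$ is $g\mapsto(Av)\circ g$.
These ten fields form a frame on $\G$. If every $\Gamma v$ lies in $X$, all
iterated derivatives along the frame therefore exist in $X$ and are
continuous. Conversely, if the map is smooth, then each $\Gamma v$ is one of
its iterated derivatives at the identity, and so lies in $X$.

(3) Differentiate (1) at the identity, using (2) and \eqref{St}.
\end{proof}

\section{Regularity and decay properties}

For the solution $u$ of \eqref{Ieq}, put
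\[
F=\lambda u^3,\qquad u_+=w[\s\Phi_-],\qquad r=u-u_+ .
\]
The function $u-\I_+[F]$ is a free solution, and $\D\I_+[F](t)\to0$ in
$\mh^{1/2}$ as $t\to+\infty$ by \eqref{St}. Hence this free solution is
$u_+$; that is, $r=\I_+[F]$. Note also that $h(t)=U(-t)\D r(t)$.

\begin{prop}\label{prop:reg}
There is $\eta_2\in(0,\eta_1]$ such that, whenever
$\Phi_-\in B_{\eta_2}\mh^{1/2}\cap(\Sc\oplus\Sc)$, we have
$u,r\in Z_\infty$ and $\Gamma r=\I_+[\Gamma F]$ for every word $\Gamma$.
If in addition $\Phi_-\ne0$, then $u_+\ne0$.
\end{prop}

\begin{proof}
By \eqref{St}, $N(v)=v-\lambda\I_-[v^3]$ is a continuous polynomial map of
$Y$ into itself, with $N(0)=0$ and $N'(0)=\mathrm{id}$. By the inverse
function theorem, $N$ is a $C^\infty$ diffeomorphism of an open
neighborhood $O$ of $0$ onto a ball $\{\nr{\cdot}_Y<\delta\}$. We may assume
that $C_0\nr{v}_Y^2<1$ on $O$. Choose $\eta_2\in(0,\eta_1]$ with
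$C_0\eta_2<\delta$, and write $w=w[\Phi_-]$. Then $N^{-1}(w)\in O$ solves
\eqref{Ieq} and belongs to $Z$ by \eqref{St}. It is therefore equal to $u$.

Each $\Gamma w$ is a free solution with data in $\Sc\oplus\Sc$, so
$\Gamma w\in Z$. By Proposition \ref{prop:inv}(2), the map
$g\mapsto w\circ g$ is smooth into $Y$. By Proposition \ref{prop:inv}(1),
$N(u\circ g)=w\circ g$. For $g$ near the identity we have $u\circ g\in O$,
and so
\[
u\circ g=N^{-1}(w\circ g).
\]
Consequently $g\mapsto u\circ g$ is smooth into $Y$, and
$g\mapsto F\circ g=\lambda(u\circ g)^3$ is smooth into $Y'$.
Proposition \ref{prop:inv}(2),(3) now give $\Gamma F\in Y'$ and
\[
\Gamma u=\Gamma w+\I_-[\Gamma F]\in Z,\qquad
\Gamma r=\I_+[\Gamma F]\in Z .
\]

If $u_+=0$, then $u=\I_+[F]$ and $\nr{u}_Y\le C_0\nr{u}_Y^3$. As $u\in O$,
this forces $u=0$. Hence $w=N(u)=0$ and $\Phi_-=0$.
\end{proof}

From now on we fix $\Phi_-\in B_{\eta_2}\mh^{1/2}\cap(\Sc\oplus\Sc)$.

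\begin{prop}\label{prop:decay}
For every word $\Gamma$, every $k\ge0$ and all $t\in\R$,
\begin{gather}
\nr{\mu^k\Gamma u}_2+\nr{q[\Gamma u]}_{0,k+1}\lesssim\bra{t}^k,
\label{weights}\\
\nr{\mu^k\Gamma F}_2\lesssim\bra{t}^{k-3}.\label{F}
\end{gather}
\end{prop}

\begin{proof}
Let $\V$ be the set of all $\Gamma u$. It is stable under the generators.
For $v=\Gamma u$, the Leibniz rule shows that $Lv=\Gamma F$ is a finite
linear combination of products $v_1v_2v_3$ with $v_i\in\V$. By Proposition
\ref{prop:reg} and \eqref{radial},
\begin{equation}\label{start}
\nr{q[v]}_2+\nr{\bra{x}v}_\infty\lesssim1\qquad(v\in\V).
\end{equation}
Each step below is proved for all $v\in\V$ simultaneously, with constants
depending on $v$.

\medskip\noindent(Step 1)
Suppose that $\nr{q[v]}_{0,k}\lesssim\bra{t}^k$ for all $v\in\V$, as is the
case for $k=0$. By \eqref{dict} and \eqref{mult},
\[
\nr{\mu^kv}_2\lesssim\nr{\mu^kq[v]}_2
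\lesssim\bra{t}^k\nr{q[v]}_2+\nr{q[v]}_{0,k}\lesssim\bra{t}^k .
\]
Since $|x||v_2v_3|\lesssim1$ by \eqref{start}, it follows that
$\nr{\mu^k|x|Lv}_2\lesssim\bra{t}^k$. Then \eqref{rec} gives
$\nr{q[v]}_{0,k+1}\lesssim\bra{t}^k$. This proves \eqref{weights} by
induction on $k$.

\medskip\noindent(Step 2)
Let $0\le a\le1$, and suppose that $\nr{v}_\infty\lesssim\bra{t}^{-a}$ for
all $v\in\V$, as is the case for $a=0$. Then
\[
\nr{\mu|x|v_1v_2v_3}_2
\le\nr{\mu v_1}_2\,\nr{|x|v_2}_\infty\nr{v_3}_\infty\lesssim\bra{t}^{1-a}.
\]
We have $\nr{q[P_jv]}_{0,1}\lesssim1$ by \eqref{weights}, so \eqref{rec}
with $k=1$ gives $\nr{q[v]}_{0,2}\lesssim\bra{t}^{1-a}$ for all $v\in\V$.
By \eqref{dict}, \eqref{disp}, the embedding $H^{0,2}\subset L^1$ and
\eqref{mult},
\[
\nr{v}_\infty\lesssim
\bra{t}^{-3/2}\sum_{|\beta|\le4}\nr{q[\partial_x^\beta v]}_{0,2}
\lesssim\bra{t}^{-a-1/2}.
\]
Taking $a=0,\frac12,1$ in turn, we reach
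$\nr{v}_\infty\lesssim\bra{t}^{-3/2}$. Therefore
\[
\nr{\mu^kv_1v_2v_3}_2\le\nr{\mu^kv_1}_2\nr{v_2}_\infty\nr{v_3}_\infty
\lesssim\bra{t}^{k-3},
\]
which is \eqref{F}.
\end{proof}

\begin{prop}\label{prop:upper}
For every word $\Gamma$ and every $k\ge1$,
\begin{equation}\label{upper}
\nr{q[\Gamma r](t)}_{0,k}\lesssim t^{k-3}\qquad(t\ge1).
\end{equation}
Moreover, $\s\Phi_-$ and $U(-t)\D u(t)$, $t\in\R$, belong to
$\Sc\oplus\Sc$.
\end{prop}

\begin{proof}
From $\Gamma r=\I_+[\Gamma F]$ and \eqref{F} we get
\[
\nr{q[\Gamma r](t)}_2
=\Bigl\|\int_t^\infty e^{i\tau\omega}\Gamma F(\tau)\,d\tau\Bigr\|_2
\lesssim t^{-2}\qquad(t\ge1).
\]
As $L\Gamma r=\Gamma F$, estimates \eqref{rec} and \eqref{F} give, for
$k\ge0$ and $t\ge1$,
\[
\nr{q[\Gamma r]}_{0,k+1}\lesssim
\sum_{j=1}^3\nr{q[P_j\Gamma r]}_{0,k}+t^{k-2}.
\]
Now \eqref{upper} follows by induction on $k$, for all words at once.

Taking $\Gamma=\partial_x^\beta$ in \eqref{weights} and \eqref{upper}, we
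see that $q[u](t)$ and $q[r](1)$ lie in every $H^{0,k}$ together with all
their derivatives. They are thus Schwartz functions. By \eqref{dict},
$U(-t)\D u(t)$ and $\s\Phi_-=U(-1)\D u(1)-U(-1)\D r(1)$ lie in
$\Sc\oplus\Sc$.
\end{proof}

\section{A lower bound at the weight two}

\begin{lem}\label{lem:main}
If $\Phi_-\ne0$, then $\nr{q[r](t)}_{0,2}\gtrsim t^{-1}$ for all large $t$.
\end{lem}

\begin{proof}
We compare both sides with
\[
M(t)=\int_{\R^3}|x|^2u(t,x)^4\,dx .
\]

\noindent(Step 1)
Write \eqref{key} for $v=r$, and apply $e^{-it\omega}x_j$.
By \eqref{comm},
\[
e^{-it\omega}\bigl(x_j\omega x_jq[r]-ix_jq[P_jr]\bigr)
=x_j^2F+it\oi\Pj(x_jF).
\]
Since $F$ is real, the real part of the right side is $x_j^2F$.
Using $x_j\omega x_j=\omega x_j^2+\oi\Pj x_j$ and then \eqref{upper} with
$k=1$, we find
\[
\nr{x_j^2F}_{H^{-1}}\lesssim\nr{q[r]}_{0,2}+\nr{q[P_jr]}_{0,1}
\lesssim\nr{q[r]}_{0,2}+t^{-2}\qquad(t\ge1).
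\]
Now $\lambda M=\sum_j\int x_j^2F\,u\,dx$, and $u$ is bounded in $H^1$.
Hence
\begin{equation}\label{M}
M(t)\lesssim\nr{q[r](t)}_{0,2}+t^{-2}\qquad(t\ge1).
\end{equation}

\noindent(Step 2)
By \eqref{dict}, $u_+=\Re(e^{-it\omega}\varphi)$, where
$\varphi=\oi q[u_+]$ does not depend on $t$. Propositions \ref{prop:upper}
and \ref{prop:reg} show that $\varphi\in\Sc$ and $\varphi\ne0$.
From $2(\Re z)^2=|z|^2+\Re z^2$ and the evenness of the symbol of $\omega$
we obtain
\[
2\nr{u_+(t)}_2^2=\nr{\varphi}_2^2+\Re\int\varphi\,e^{-2it\omega}\varphi\,dx .
\]
The integral tends to $0$ by \eqref{disp}, and $\nr{r(t)}_2\to0$ by
\eqref{dict} and \eqref{upper}. Thus
$\nr{u(t)}_2^2\to m:=\frac12\nr{\varphi}_2^2>0$ as $t\to+\infty$.

Let $R>0$ and $t\ge1$. We use the Cauchy--Schwarz inequality in the ball
$|x|\le Rt$, and \eqref{weights} with $k=1$ outside it:
\begin{align*}
\nr{u(t)}_2^2
&\le\Bigl(\int_{|x|\le Rt}\frac{dx}{|x|^2}\Bigr)^{1/2}M(t)^{1/2}
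+\frac{\nr{|x|u(t)}_2^2}{(Rt)^2}\\
&\le\bigl(4\pi Rt\,M(t)\bigr)^{1/2}+CR^{-2},
\end{align*}
where $C$ does not depend on $R$ or $t$. Fixing $R$ with $CR^{-2}\le m/2$,
we conclude that $M(t)\gtrsim t^{-1}$ for large $t$. Together with
\eqref{M}, this proves the lemma.
\end{proof}

\section{Proof of the main theorem}

Take $\eta_2$ from Proposition \ref{prop:reg}. Part (1) of Theorem
\ref{thm:main} is contained in Propositions \ref{prop:S} and
\ref{prop:upper}.

For (2), set
\[
n_\sigma(t)=t^{3-\sigma}\nr{h(t)}_{\mh^{1,\sigma}}
=t^{3-\sigma}\nr{q[r](t)}_{0,\sigma}\qquad(t\ge1).
\]
H\"older's inequality gives
\begin{equation}\label{convex}
n_{\theta\sigma+(1-\theta)\sigma'}\le n_\sigma^\theta\,n_{\sigma'}^{1-\theta}
\qquad(0\le\theta\le1).
\end{equation}
By \eqref{upper}, $n_\sigma\lesssim1$ for integers $\sigma\ge1$, and hence
by \eqref{convex} for all real $\sigma\ge1$. By Lemma \ref{lem:main},
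$n_2\gtrsim1$ for large $t$. Given $\sigma\ge1$, let $\sigma'=3$ if
$\sigma\le2$ and $\sigma'=1$ otherwise. Then
$2=\theta\sigma+(1-\theta)\sigma'$ for some $\theta\in(0,1]$, and
\[
1\lesssim n_2\le n_\sigma^\theta\,n_{\sigma'}^{1-\theta}
\lesssim n_\sigma^\theta
\]
for large $t$. This proves \eqref{rate}.

Part (3) is immediate from \eqref{rate} when $\sigma\ge1$. For
$0\le\sigma<1$ it follows from
$\nr{h(t)}_{\mh^{1,\sigma}}\le\nr{h(t)}_{\mh^{1,1}}\lesssim t^{-2}$.
\qed

\begin{thebibliography}{99}

\bibitem{An} S.~B. Angenent,
\emph{Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BZ} J.~C. Baez and Z. Zhou,
\emph{Analyticity of scattering for the $\phi^4$ theory},
Comm. Math. Phys. \textbf{124} (1989), 9--21.

\bibitem{Brenner} P. Brenner,
\emph{On scattering and everywhere defined scattering operators for
nonlinear Klein-Gordon equations},
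J. Differential Equations \textbf{56} (1985), 310--344.

\bibitem{CG} R. Carles and I. Gallagher,
\emph{Analyticity of the scattering operator for semilinear dispersive
equations}, Comm. Math. Phys. \textbf{286} (2009), 1181--1209.

\bibitem{GV} J. Ginibre and G. Velo,
\emph{Time decay of finite energy solutions of the non linear Klein-Gordon
and Schr\"odinger equations},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{43} (1985), 399--442.

\bibitem{Gl} R.~T. Glassey,
\emph{On the asymptotic behavior of nonlinear wave equations},
Trans. Amer. Math. Soc. \textbf{182} (1973), 187--200.

\bibitem{HN} N. Hayashi and P.~I. Naumkin,
\emph{Scattering operator for nonlinear Klein-Gordon equations in higher
space dimensions}, J. Differential Equations \textbf{244} (2008), 188--199.

\bibitem{Kl} S. Klainerman,
\emph{Global existence of small amplitude solutions to nonlinear
Klein-Gordon equations in four space-time dimensions},
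Comm. Pure Appl. Math. \textbf{38} (1985), 631--641.

\bibitem{Ma} A. Matsumura,
\emph{On the asymptotic behavior of solutions of semi-linear wave
equations}, Publ. Res. Inst. Math. Sci. \textbf{12} (1976), 169--189.

\bibitem{MS} C.~S. Morawetz and W.~A. Strauss,
\emph{On a nonlinear scattering operator},
Comm. Pure Appl. Math. \textbf{26} (1973), 47--54.

\bibitem{NO1} M. Nakamura and T. Ozawa,
\emph{The Cauchy problem for nonlinear Klein-Gordon equations in the Sobolev
spaces}, Publ. Res. Inst. Math. Sci. \textbf{37} (2001), 255--293.

\bibitem{NO2} M. Nakamura and T. Ozawa,
\emph{Small data scattering for nonlinear Schr\"odinger, wave and
Klein-Gordon equations},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{1} (2002), 435--460.

\bibitem{Sa0} H. Sasaki,
\emph{The scattering problem for the three-dimensional cubic nonlinear
Klein-Gordon equation with rapidly decreasing input data},
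J. Differential Equations \textbf{268} (2020), 7774--7802.

\bibitem{Sa1} H. Sasaki,
\emph{Weighted Sobolev regularity and failure of profile convergence
associated with the scattering operator for the three-dimensional cubic
Klein-Gordon equation}, arXiv:2611.02707 (2026).

\bibitem{Sa2} H. Sasaki,
\emph{Small data scattering for the three-dimensional nonlinear Klein-Gordon
equation with power $5/3<p\le9/5$}, arXiv:2612.33908 (2026).

\bibitem{ST} J.~C.~H. Simon and E. Taflin,
\emph{The Cauchy problem for non-linear Klein-Gordon equations},
Comm. Math. Phys. \textbf{152} (1993), 433--478.

\bibitem{Strauss} W.~A. Strauss,
\emph{Existence of solitary waves in higher dimensions},
Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{Str} R.~S. Strichartz,
\emph{Restrictions of Fourier transforms to quadratic surfaces and decay of
solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

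\bibitem{Wang} B. Wang,
\emph{On existence and scattering for critical and subcritical nonlinear
Klein-Gordon equations in $H^s$},
Nonlinear Anal. \textbf{31} (1998), 573--587.

\end{thebibliography}
\end{document}
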